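# A short proof of stability for plactic centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagan and Zhao proved that the plactic centralizer of $u^k$ is independent of $k\ge1$ when $u$ is a word in ones and twos, and independent of $k\ge m$ when $u$ is a permutation of $[m]$. We give one short proof of both statements, based on an exchange inequality for Greene's invariants. One further step shows that if $u$ is any word with $d$ distinct letters, then the centralizer is independent of $k\ge\max(1,d-1)$. This bound is sharp. It proves the stability conjecture of Sagan and Wilson and the packed-word conjecture of Sagan and Zhao.

## 1. Introduction

Words are over the positive integers, and $[m]=\{1,\dots,m\}$. Let $P(w)$ be the RSK insertion tableau of $w$. Write $v\equiv w$ if $P(v)=P(w)$. This is Knuth equivalence, which is compatible with concatenation. The *centralizer* of $u$ is
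$$C(u)=\{w: uw\equiv wu\}.$$
For $K\ge 1$, call $u$ *$K$-stable* if $C(u^k)=C(u^K)$ for all $k\ge K$. A $K$-stable word is also $K'$-stable for every $K'\ge K$.

### Previous results

Sagan and Wilson [SW] proved that single letters are $1$-stable. They conjectured that every word is $K$-stable for some $K$. The best result we know toward this conjecture is the following.

**Theorem A** (Sagan–Zhao [SZ, Theorems 2.13 and 3.7]). *Every word over $\{1,2\}$ is $1$-stable. Every permutation of $[m]$ is $m$-stable.*

The two parts have separate proofs in [SZ]. The first uses jeu de taquin and a three-case classification of the centralizers. The second follows bumped entries through a triple induction on the alphabet, the exponent and the row. Both use structure theorems for centralizers from [SW]. We know of no other proof. Defant [D] has since settled two other conjectures from [SW].

Sagan and Zhao also conjectured that every *$m$-packed* word, meaning a word whose set of letters is $[m]$, is $m$-stable [SZ, Conjecture 3.8].

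### What is new

Sections 2 and 3 prove both parts of Theorem A by a single argument. Beyond the basic properties of $P$, it quotes only Greene's theorem. It uses no bumping analysis, no jeu de taquin, and no description of any centralizer. The main new step is Proposition 3, which deduces stability from linear growth of $P(u^k)$ by applying one inequality twice.

Section 4 is not needed for Theorem A. It extends the argument to all words.

**Theorem B.** *Every word with $d$ distinct letters is $\max(1,d-1)$-stable. For $d\ge3$, the word $12\cdots d$ is not $(d-2)$-stable.*

This proves both conjectures above, and lowers the bound for permutations of $[m]$, $m\ge2$, to the best possible value $m-1$. We do not treat the separate enumerative results of [SZ, Section 4].

### Sources of the ideas

Lemma 1 is the familiar nonintersecting-path form of Greene's theorem (see [DNV]). Lemma 2 is a quadrangle inequality of the kind used in last passage percolation (see [DZ]). Lemma 4 is a version for words of the tableau stabilization theorems of Ahlbach [A] and of Ahlbach, David, Oh and Wu [ADOW], and our shift by one period corresponds to their "left-shift". Linear growth for permutations is also a step in [SZ]. We prove all three lemmas from scratch.

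## 2. Greene's invariants

For $1\le i\le j$, let $g_{i,j}(w)$ be the largest total length of $i$ disjoint weakly increasing subsequences of $w$ that use only letters in $[j]$. Greene's theorem [G], applied to $w$ with its larger letters deleted, says that $g_{i,j}(w)$ is the number of entries at most $j$ in the first $i$ rows of $P(w)$. Hence
$$v\equiv w\quad\Longleftrightarrow\quad g_{i,j}(v)=g_{i,j}(w)\ \text{ for all } i\le j. \tag{1}$$

Fix $i\le j$ and write $g=g_{i,j}$. A *frame* for $w=w_1\cdots w_n$ is an $i\times n$ array $A$ with entries in $[j]$, weakly increasing rows and strictly increasing columns. Its *score* is the number of cells $(r,t)$ with $A_{r,t}=w_t$.

**Lemma 1.** *The largest score of a frame for $w$ is $g(w)$.*

*Proof.* The letters of $w$ matched by the rows of a frame form $i$ disjoint weakly increasing subsequences. So no score exceeds $g(w)$.

Conversely, take $i$ subsequences that attain $g(w)$. Keeping its letters in their positions, extend each one to a weakly increasing row of length $n$ over $[j]$. Stack these rows. Sort each column into $x_1\le\dots\le x_i$, and replace it by $z_1<\dots<z_i$, where
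$$y_1=x_1,\qquad y_r=\max(x_r,\,y_{r-1}+1),\qquad z_r=\min(y_r,\,j-i+r).$$
These operations preserve the entrywise order between columns, so the result is a frame.

No column loses a value. Indeed, by induction $\{y_1,\dots,y_r\}$ contains every integer from $x_r$ to $y_r$. If $z_r<y_r$, then $z_r,\dots,z_i$ are all the integers from $z_r$ to $j$, so they include $y_r$ whenever $y_r\le j$. The score is therefore at least $g(w)$. ∎

**Lemma 2** (exchange inequality). *For all words $x,y,z$,*
$$g(xyz)+g(y)\le g(xy)+g(yz).$$

*Proof.* Take an optimal frame for $xyz$, and cut it into blocks of columns $X,A,Z$ corresponding to $x,y,z$. Take an optimal frame $B$ for $y$. Let $A\vee B$ and $A\wedge B$ be the entrywise maximum and minimum. Then $X$ followed by $A\vee B$ is a frame for $xy$, and $A\wedge B$ followed by $Z$ is a frame for $yz$. In each cell, the entries of $A$ and $B$ have been either kept or swapped. So the total score is unchanged. ∎

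## 3. Proof of Theorem A

Say that $u$ is *linear from $K$* if, for each $g=g_{i,j}$, the difference $g(u^{k+1})-g(u^k)$ is the same for all $k\ge K$.

**Proposition 3.** *If $u$ is linear from $K\ge1$, then $u$ is $K$-stable.*

*Proof.* Let $w\in C(u^\ell)$ for some $\ell\ge1$. It suffices to show that $w\in C(u^k)$ for every $k\ge K$. Fix $g=g_{i,j}$ and put
$$h(k)=g(u^kw)-g(u^k).$$
Lemma 2 with $(x,y,z)=(u,u^k,w)$ gives $h(k+1)\le h(k)$. The values of $h$ are nonnegative integers, so $h$ is constant from some $N$ on. Choose $N$ to be a multiple of $\ell$, so that $wu^N\equiv u^Nw$.

Now let $k\ge K$. Lemma 2 with $(x,y,z)=(u,u^kw,u^N)$ gives
$$
\begin{aligned}
g(u^{k+1}w)-g(u^kw)&\ge g(u^{k+1}wu^N)-g(u^kwu^N)\\
&=g(u^{N+k+1}w)-g(u^{N+k}w)&&\text{since } wu^N\equiv u^Nw\\
&=g(u^{N+k+1})-g(u^{N+k})&&\text{since } h(N+k+1)=h(N+k)\\
&=g(u^{k+1})-g(u^k)&&\text{by linearity.}
\end{aligned}
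$$
That is, $h(k+1)\ge h(k)$. So $h$ is constant for $k\ge K$.

The mirror argument, with the triples $(w,u^k,u)$ and $(u^N,wu^k,u)$, shows that $g(wu^k)-g(u^k)$ is constant for $k\ge K$. Hence so is $g(u^kw)-g(wu^k)$. This difference vanishes when $\ell$ divides $k$, so it vanishes for all $k\ge K$. By (1), $u^kw\equiv wu^k$. ∎

**Lemma 4.** *Let $u$ have $d\ge1$ distinct letters. Suppose that their multiplicities $\alpha_1,\dots,\alpha_d$, listed from the smallest letter to the largest, are weakly increasing or weakly decreasing. Then $u$ is linear from $d-1$.*

*Proof.* Fix $g=g_{i,j}$. Delete the letters greater than $j$ and renumber the others in order. This preserves $g(u^k)$ and the hypothesis, and does not increase $d$. If at most $i$ distinct letters remain, then $g(u^k)=k|u|$ and we are done. So assume that the set of letters is $[d]$ and that $i<j=d$. Reversing $u$ and replacing each letter $a$ by $d+1-a$ also preserves $g(u^k)$. So assume $\alpha_1\le\dots\le\alpha_d$.

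Let $n=|u|$, and let $F_a(t)$ count the letters $a$ among the first $t$ letters of $uuu\cdots$. Thus $F_a(t+n)=F_a(t)+\alpha_a$.

We record a frame $A$ for $u^k$ by the places where its rows step up. The numbers $A_{r,t}-r$ lie between $0$ and $d-i$, and weakly increase in both $r$ and $t$. Put
$$T_{r,c}=\#\{t: A_{r,t}<r+c\}\qquad(1\le r\le i,\ \ 1\le c\le d-i).$$
This is a bijection from frames for $u^k$ to integer arrays $T$ that have entries at most $kn$ and satisfy
$$T_{r,c}\ge\max(T_{r,c-1},\,T_{r+1,c}), \tag{2}$$
where entries outside the array are read as $0$.

Row $r$ steps from $r+c-1$ to $r+c$ after position $T_{r,c}$. Adding up its matches between consecutive steps, and then summing over the rows, shows that the score is
$$k(\alpha_{d-i+1}+\dots+\alpha_d)+\Phi(T),\qquad \Phi(T)=\sum_{r,c}\bigl(F_{r+c-1}(T_{r,c})-F_{r+c}(T_{r,c})\bigr).$$
Neither $\Phi$ nor (2) involves $k$. It remains to show that the maximum of $\Phi$, over arrays satisfying (2) with entries at most $kn$, is the same for all $k\ge d-1$.

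If some $T_{r,c}$ exceeds the right side of (2) by at least $n$, subtract $n$ from it. This preserves (2) and increases $\Phi$ by $\alpha_{r+c}-\alpha_{r+c-1}\ge0$. Repeat until
$$T_{r,c}<n+\max(T_{r,c-1},\,T_{r+1,c})\quad\text{for all } r,c.$$
Induction from the corner $(i,1)$ now gives $T_{r,c}<(c+i-r)n\le(d-1)n$. So for every $k\ge d-1$, the maximum is attained by an array with entries at most $(d-1)n$. ∎

**Proof of Theorem A.** A nonempty word over $\{1,2\}$ has at most two multiplicities, so they are monotone. By Lemma 4, it is linear from $1$, as is the empty word. A permutation of $[m]$ has all multiplicities equal, so it is linear from $m-1$, and hence from $m$. In both cases Proposition 3 applies. ∎

*Remark.* For $u=m(m-1)\cdots1$ we have $g_{i,j}(u^k)=k\min(i,m)$. So Proposition 3 also recovers the $1$-stability of this word [SZ, Proposition 3.9].

## 4. All words

The Sagan–Wilson conjecture already follows from Lemma 2 and Proposition 3. Taking $(x,y,z)=(u,u^k,u)$ shows that the nonnegative integers $g(u^{k+1})-g(u^k)$ weakly decrease in $k$, so they are eventually constant. Only finitely many $g_{i,j}$ matter, because replacing $i$ and $j$ by their minima with $\max u$ does not change $g_{i,j}(u^k)$. So every word is linear from some $K$.

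For the sharp bound we sort the multiplicities, using the classical reflections of Lascoux and Schützenberger [LS], [LLT]. Fix letters $a$ and $b=a+1$. In a word $v$, read each $b$ as an opening bracket and each $a$ as a closing bracket, and match brackets as usual. The unmatched brackets spell $a^pb^q$ for some $p,q\ge0$. Let $\sigma_a(v)$ be the word obtained by rewriting them as $a^qb^p$. This exchanges the multiplicities of $a$ and $b$. The fact we quote is that *$P(\sigma_a(v))$ and $P(v)$ have the same shape.*

**Proof of Theorem B.** *The upper bound.* We first check that if $a$ occurs more often than $a+1$ in $u$, then
$$\sigma_a(u^k)=\sigma_a(u)^k. \tag{3}$$
Let the unmatched brackets of $u$ spell $a^pb^q$, so that $p>q$. Matching inside each copy of $u$ leaves $(a^pb^q)^k$. Each block $b^q$ except the last then matches the first $q$ letters of the next block $a^p$. What remains is $a^q(a^{p-q})^kb^q$. So $\sigma_a$ changes the last $p-q$ letters of every block $a^p$ to $b$, exactly as it does in a single copy of $u$. This proves (3).

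Now fix $g=g_{i,j}$. Delete the letters of $u$ greater than $j$ and renumber the others, as in Lemma 4. Then $g(u^k)$ depends only on the shape of $P(u^k)$. By (3), we can sort the multiplicities of $u$ into weakly increasing order without changing any of these shapes. Lemma 4 now shows that $g(u^{k+1})-g(u^k)$ is constant for $k\ge d-1$. Thus the original word is linear from $d-1$, and Proposition 3 gives the bound.

*Sharpness.* We extend the example given for $d=4$ in [SZ]. Let
$$u=12\cdots d,\qquad w=d\,12\cdots(d-1).$$
For $d\ge3$, the word $u^{d-2}w$ is a concatenation of $d-1$ weakly increasing words, while $wu^{d-2}$ has a strictly decreasing subsequence of length $d$. So $g_{d-1,d}$ distinguishes them, and $w\notin C(u^{d-2})$.

It remains to show that $u^{d-1}w\equiv u^d\equiv wu^{d-1}$, which we do for all $d\ge2$. Put $u'=2\cdots d$ and $w'=d\,2\cdots(d-1)$. Row-inserting either $u$ or $w$ into the row $1^su'$ produces the row $1^{s+1}u'$ and bumps the word $u'$. This gives $u^{d-1}w\equiv u^d$.

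Inserting $wu$ into an empty row produces $1^2u'$ and bumps $w'$. Hence $P(wu^{d-1})$ and $P(u^d)$ have the same first row, and their remaining rows form $P(w'(u')^{d-2})$ and $P((u')^{d-1})$ respectively. These tableaux are equal by induction on $d$, starting from $w'=u'$ when $d=2$. So $w\in C(u^{d-1})$, and for $d\ge3$ the word $u$ is not $(d-2)$-stable. ∎
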